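\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
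\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\lspan}{span}

\title{\bfseries Which stepsizes of a primal-dual splitting algorithm can be learned?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine, up to a logarithmic factor, the cost of not knowing the best stepsizes for a primal-dual splitting algorithm. Fix any block structure and any family of $P$ stepsize choices. Let $\kappa$ be the largest value taken by the usual stepsize condition when the primal stepsizes of one choice are paired with the dual stepsizes of another. Compared with the $O(1/N)$ bound of the best choice in hindsight, every deterministic method loses a factor of order $\kappa$, already on linear programs. Conversely, a new splitting algorithm loses only $O(\kappa\log(P+1))$. It applies to monotone inclusions without cocoercivity and uses one ordinary resolvent per operator in each iteration. For structured composite inclusions, it follows that all stepsizes but one can be learned. The relative sizes of the dual stepsizes can be tuned online at logarithmic cost, whereas no deterministic rule for adapting the primal-dual ratio improves on a fixed ratio, in this worst-case sense, by more than a constant. For two functions accessed through their proximity operators, that constant is at most $2+1/N$.
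\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC 2020):} 47H05, 65K10, 90C25, 90C60.

\section{Introduction}

Constrained convex programs, saddle-point problems, and many models in imaging and statistics consist of simple terms tied together by linear maps. \emph{Primal-dual splitting algorithms} \cite{BAC11,ChP11,ComP12,Con13,Vu13} solve them by treating one term at a time. In return, the user has to supply a stepsize for each term. The stepsizes that ensure convergence can be read off from the data, but those that make convergence fast depend on the unknown solution. We ask to what extent an algorithm can find them by itself.

Let $\cH=\cH_1\times\dots\times\cH_m$ be a product of real Hilbert spaces. We consider the inclusion
\begin{equation}\label{e:incl}
\text{find } z\in\cH \text{ such that } 0\in \bA z+Kz,
\qquad \bA z:=A_1z_1\times\dots\times A_mz_m,
\end{equation}
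where each $A_i$ is maximally monotone and $K\colon\cH\to\cH$ is monotone and Lipschitz continuous. Through the Kuhn--Tucker conditions, \eqref{e:incl} covers the structured composite inclusion
\begin{equation}\label{e:comp}
0\in\sum_{i=1}^n A_ix+\sum_{k=1}^r L_k^*B_kL_kx+Cx
\end{equation}
of Dao, Phan, Tam, and Truong \cite{DPTT}, in which $C$ is the sum of the monotone Lipschitz terms. It also covers the convex program
\begin{equation}\label{e:min}
V^*:=\min_{x_1,\dots,x_n}\ \sum_{j=1}^n f_j(x_j)+\sum_{k=1}^r g_k\Big(\sum_{j=1}^n L_{kj}x_j\Big),
\qquad \|L_{kj}\|\le a_{kj},
\end{equation}
where the functions are proper, lower semicontinuous, and convex, and the matrix $a=(a_{kj})$ is known.

When the stepsizes are fixed, the theory is well developed. Suppose the primal stepsizes $\tau_j$ and dual stepsizes $\eta_k$ for \eqref{e:min} satisfy
\begin{equation}\label{e:adm}
\|\diag(\eta)^{1/2}\,a\,\diag(\tau)^{1/2}\|\le1.
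\end{equation}
Then $N$ iterations of the diagonally preconditioned Chambolle--Pock algorithm \cite{ChP11,PC11}, started at the origin, give an ergodic error of order
\begin{equation}\label{e:bench}
\frac1N\Big(\sum_{j=1}^n\frac{\|x_j^*\|^2}{\tau_j}+\sum_{k=1}^r\frac{\|u_k^*\|^2}{\eta_k}\Big),
\end{equation}
where $(x^*,u^*)$ is a primal-dual solution. The framework of \cite{DPTT} provides conditions of the type \eqref{e:adm} for many graph-based algorithms. Its experiments show how strongly performance depends on the choice made within the admissible range.

When $n=r=1$, the remaining freedom in \eqref{e:adm} is the ratio $\tau/\eta$, and the best ratio turns \eqref{e:bench} into $2a\|x^*\|\|u^*\|/N$. Rules for adapting this ratio, or the penalty parameter of ADMM, include residual balancing \cite{GLY15,HYW00}, spectral estimates \cite{XFG17}, and the primal weight update of PDLP \cite{PDLP}. Convergence under suitably controlled changes of the stepsize is proved in \cite{ABDT25,HYW00,LT19}, and tuning by online learning is studied in \cite{OPA26,ZGU26}. Linesearches and related devices \cite{JSYR26,MP18} dispense with $\|L\|$ but keep the ratio as an input. Jang, Sun, Yin, and Ryu \cite{JSYR26} observe that this parameter is present in essentially all such methods, and that they know of no way to adapt it with a guarantee for general convex problems.

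When there are many blocks, a grid search over the stepsizes has exponential size. Non-Euclidean methods such as mirror-prox \cite{Nem04} can adapt to unevenly sized blocks. For \eqref{e:incl}, however, they require non-Euclidean resolvents, which a splitting algorithm does not have. To our knowledge, it was not known for which families of stepsizes the smallest of the bounds \eqref{e:bench} can be attained by a single method.

Our main contributions are the following.
\begin{enumerate}
\item For every matrix $a$ and every finite family $\cS$ of stepsizes, we show that the answer is governed by the \emph{mixed} version of \eqref{e:adm},
\begin{equation}\label{e:kappa}
\kappa_a(\cS):=\max_{(\tau,\eta),\,(\tau',\eta')\in\cS}\|\diag(\eta)^{1/2}\,a\,\diag(\tau')^{1/2}\|.
\end{equation}
Relative to the best bound \eqref{e:bench} over $\cS$, the optimal deterministic method loses a factor between $\kappa_a(\cS)/20$ and $O(\kappa_a(\cS)\log(|\cS|+1))$; see Theorem~\ref{t:price}. The loss can be arbitrarily large even when $\cS$ consists of two admissible choices. Thus running both and comparing the results does not help.
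\item The upper bound comes from Algorithm~\ref{algo}, which solves the general inclusion \eqref{e:incl} with one resolvent of each $A_i$ per iteration and no linesearch. It competes with the whole convex hull of $\cS$; see Theorem~\ref{t:cvg}.
\item With one primal variable, exactly one parameter cannot be learned. Algorithm~\ref{algo} tunes all the others (Example~\ref{ex:comp}), and for a suitable value of the remaining one it matches every homogeneous error bound of every deterministic method up to a logarithm (Corollary~\ref{c:complete}). The obstruction persists in the setting of Douglas--Rachford splitting, where we determine it within a factor $2+1/N$ (Theorem~\ref{t:DR}).
\end{enumerate}

Several ingredients are borrowed. The algorithm combines Tseng's forward-backward-forward step \cite{Tseng00} with dual averaging \cite{Nes09} for a $q$-norm potential \cite{Gen03,NY83}. Norms defined by an infimum of weighted squares appear in \cite{MMP13}. The lower bounds use a chain of hidden directions, as in \cite{NY83,OX21}, with odd and even links separated as in \cite{WS16}. We take the term \emph{price of adaptivity} from the work of Carmon and Hinder \cite{CH24} on stochastic optimization. Here the oracles are exact, and the obstruction is that a method cannot tell a distant primal solution from a distant dual one.

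Section~\ref{s:prelim} collects notation and elementary estimates. Section~\ref{s:algo} contains the algorithm and its analysis, and Section~\ref{s:lower} the lower bounds and the main theorem. Section~\ref{s:real} works out particular families of stepsizes.

\section{Preliminaries}\label{s:prelim}

We follow \cite{BC17} for monotone operator theory. If $A$ is maximally monotone, then its resolvent $J_A:=(\Id+A)^{-1}$ and $\Id-J_A$ are nonexpansive. The operator $\bA+K$ is maximally monotone, so its graph is sequentially closed in the weak-strong topology \cite[Corollary~25.5 and Proposition~20.38]{BC17}. We write $\bZ$ for the solution set of \eqref{e:incl} and $\iota_X$ for the indicator function of a set $X$. After a translation, the initial guess is the origin.

\subsection{Families of stepsizes}

For $s\in[0,+\infty)^m$ and $z\in\cH$, set
\[
sz:=(s_iz_i)_{1\le i\le m},\qquad
\|z\|_s^2:=\sum_{i=1}^m s_i\|z_i\|^2,\qquad
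\|z\|_{1/s}^2:=\sum_{i=1}^m\frac{\|z_i\|^2}{s_i},
\]
with $0/0=0$ and $c/0=+\infty$ for $c>0$. We use the same notation for $z\in\R^m$. Throughout, $\cS=\{s^1,\dots,s^P\}\subset[0,+\infty)^m$ is a family whose mean $\bar s:=\frac1P\sum_p s^p$ has positive entries. Define
\[
\|\theta\|_\star:=\max_{s\in\cS}\|\theta\|_s
\qquad\text{and}\qquad
\Delta(z):=\inf_{s\in\conv\cS}\|z\|_{1/s}.
\]
Thus $\Delta(z^*)^2/N$ is the best bound \eqref{e:bench} over $\conv\cS$.

\begin{definition}\label{d:comp}
Let $\kappa>0$. The family $\cS$ is \emph{$\kappa$-compatible} with $K$ if, for all $s,s'\in\cS$ and all $z,\zeta\in\cH$,
\[
\|K(z+s'\zeta)-Kz\|_s\le\kappa\|\zeta\|_{s'}.
\]
\end{definition}

\begin{lemma}\label{l:norms}
Suppose $\cS$ is $\kappa$-compatible with $K$, and let $\theta,z,z'\in\cH$. Then the following hold:
\begin{enumerate}
\item\label{l:norms1} $\sum_i\|\theta_i\|\|z_i\|\le\|\theta\|_\star\Delta(z)$.
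\item\label{l:norms2} $\|Kz-Kz'\|_\star\le\kappa\Delta(z-z')$.
\item\label{l:norms3} If $s=\sum_pc_ps^p$ with $c_p\ge0$ and $\sum_pc_p\le c$, then $\|\theta\|_s\le\sqrt c\,\|\theta\|_\star$ and $\Delta(s\theta)\le\sqrt c\,\|\theta\|_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:norms1}: Apply the Cauchy--Schwarz inequality with weights $s\in\conv\cS$, and use $\|\theta\|_s\le\|\theta\|_\star$.

\ref{l:norms2}: Let $s=\sum_pc_ps^p$ be a convex combination with $\|z-z'\|_{1/s}<+\infty$. Then $z-z'=s\zeta$ for some $\zeta$ with $\|\zeta\|_s=\|z-z'\|_{1/s}$. Passing from $z'$ to $z$ by the increments $c_ps^p\zeta$ gives
$\|Kz-Kz'\|_\star\le\kappa\sum_pc_p\|\zeta\|_{s^p}\le\kappa\|\zeta\|_s$.

\ref{l:norms3}: The first inequality is immediate. For the second, we may assume $\sum_pc_p=c>0$. Then $s/c\in\conv\cS$, and so $\Delta(s\theta)^2\le c\|\theta\|_s^2$.
\end{proof}

For $\alpha>0$, the forward-backward residual of block $i$ is
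\[
D_i(\alpha,z):=\frac1\alpha\Big(z_i-J_{\alpha A_i}\big(z_i-\alpha(Kz)_i\big)\Big).
\]
It vanishes if and only if $0\in A_iz_i+(Kz)_i$.

\begin{lemma}\label{l:res}
The function $\alpha\mapsto\|D_i(\alpha,0)\|$ is nonincreasing, and
\begin{equation}\label{e:res}
\|D_i(\alpha,z)-D_i(\alpha,z')\|\le\frac1\alpha\|z_i-z_i'\|+\|(Kz-Kz')_i\|.
\end{equation}
\end{lemma}
\begin{proof}
The map $(x,k)\mapsto x-J_{\alpha A_i}(x-\alpha k)$ is nonexpansive in $x$ and $\alpha$-Lipschitz continuous in $k$, which gives \eqref{e:res}. Let $\alpha<\alpha'$, $d:=D_i(\alpha,0)$, and $d':=D_i(\alpha',0)$. Since $d-(K0)_i\in A_i(-\alpha d)$, and likewise for $d'$, monotonicity yields $\scal{d-d'}{\alpha'd'-\alpha d}\ge0$. By the Cauchy--Schwarz inequality, $(\|d'\|-\|d\|)(\alpha'\|d'\|-\alpha\|d\|)\le0$. Hence $\|d'\|\le\|d\|$.
\end{proof}

\subsection{The convex program and the price of adaptivity}

Write the objective of \eqref{e:min} as $f(x)+g(Lx)$. Its primal-dual solutions are the solutions of \eqref{e:incl} with
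\begin{equation}\label{e:KT}
z=(x,u),\qquad \bA z=\partial f(x)\times\partial g^*(u),\qquad Kz=(L^*u,-Lx).
\end{equation}
Stepsize vectors have the form $s=(\tau,\eta)$. For $s,s'\in\cS$ and $\zeta=(\zeta_x,\zeta_u)$, the bounds $\|L_{kj}\|\le a_{kj}$ give
\[
\|K(s'\zeta)\|_s^2=\|L^*(\eta'\zeta_u)\|_\tau^2+\|L(\tau'\zeta_x)\|_\eta^2\le\kappa_a(\cS)^2\|\zeta\|_{s'}^2 .
\]
We assume $a\ne0$. Then $\cS$ is $\kappa_a(\cS)$-compatible with $K$.

A \emph{method with budget $N$} is any deterministic procedure that computes at most $N$ products with $L$ and $N$ products with $L^*$, evaluates the proximity operator of each $f_j$ and each $g_k$ at most $N$ times, and returns a number $V$. A proximal evaluation may use any stepsize and also reveals the function value at its output. Memory and all other computations are unrestricted.

\begin{definition}\label{d:price}
The \emph{price of adaptivity} $\Pi_N(a,\cS)$ is the infimum of all $c>0$ for which some method with budget $N$ guarantees
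\[
|V-V^*|\le\frac cN\min_{s\in\cS}\|z^*\|_{1/s}^2
\]
for every problem \eqref{e:min} and each of its primal-dual solutions $z^*$.
\end{definition}

\begin{remark}\label{r:measure}
Asking only for the optimal value strengthens the lower bounds. Indeed, the subgradient inequalities at a solution give
\begin{equation}\label{e:below}
f(x)+g(\xi)-V^*\ge\scal{u^*}{\xi-Lx}\qquad\text{for all }x,\xi.
\end{equation}
Hence any pair with objective excess $f(x)+g(\xi)-V^*\le\varepsilon$ and weighted infeasibility $\sum_k\|u_k^*\|\|(\xi-Lx)_k\|\le\varepsilon$ determines $V^*$ within $\varepsilon$. Our upper bound produces such a pair.
\end{remark}

\section{A self-tuning splitting algorithm}\label{s:algo}

In this section, $\cS$ is $\kappa$-compatible with $K$, and
\[
q:=2\lceil\log_2(P+1)\rceil+2,\qquad \sigma:=\frac1{8\kappa},\qquad \mu:=\frac{\sigma}{6q}=\frac1{48q\kappa}.
\]
The algorithm begins with a calibration at the origin. For each $i$, evaluate $D_i(\sigma2^j\bar s_i,0)$ for $0\le j\le q/2-1$. For $\lambda\in\R$, let
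\[
h_i(\lambda):=\|D_i(\sigma2^j\bar s_i,0)\|,
\]
where $j$ is the largest of these indices with $2^j\bar s_i\le\bar s_i+\max\{\lambda,0\}$. By Lemma~\ref{l:res}, $h_i$ is a nonincreasing, right-continuous step function. Choose
\begin{equation}\label{e:calib}
\hat s\in\operatorname*{argmax}_{s\in\conv\cS}\ \sum_{i=1}^m\int_0^{s_i}h_i(\lambda)^2\,d\lambda,
\qquad
\delta:=24q\,\big\|(h_i(\hat s_i))_{1\le i\le m}\big\|_\star .
\end{equation}
The objective is concave and piecewise linear, so this is a linear program in scalar variables. If $\delta=0$, then $0\in\bZ$ and we return it. We therefore assume $\delta>0$ and define
\[
\nu(\theta):=\Big(\delta^q+\sum_{p=1}^P\|\theta\|_{s^p}^q\Big)^{1/q},\qquad
w_p(\theta):=\Big(\frac{\|\theta\|_{s^p}}{\nu(\theta)}\Big)^{q-2},\qquad
W(\theta):=\sum_{p=1}^Pw_p(\theta)s^p.
\]
Note that $\nu(\theta)\ge\max\{\delta,\|\theta\|_\star\}$.

\begin{algorithm}\label{algo}
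Compute $\hat s$ and $\delta$ by \eqref{e:calib}, and set $\theta^0:=0$. For $t=0,1,\dots$, compute
\[
\begin{cases}
s_t=\sigma\big(W(\theta^t)+\bar s+\hat s\big),\qquad z^t=\mu W(\theta^t)\theta^t,\\[2pt]
y_i^t=J_{s_{t,i}A_i}\big(z_i^t-s_{t,i}(Kz^t)_i\big),\qquad d_i^t=(z_i^t-y_i^t)/s_{t,i},\qquad 1\le i\le m,\\[2pt]
v^t=d^t-Kz^t+Ky^t,\\[2pt]
\theta^{t+1}=\theta^t-v^t.
\end{cases}
\]
\end{algorithm}

\begin{remark}
By construction, $v^t\in(\bA+K)y^t$. The algorithm shifts weight towards those members of $\cS$ for which the accumulated residual $\theta^t$ is large. An iteration uses one resolvent of each $A_i$ and two evaluations of $K$. The calibration uses $q/2$ resolvents of each $A_i$ and the value $K0$.
\end{remark}

\subsection{Calibration and a descent inequality}

The stepsizes $s_t$ are chosen before $v^t$ is known, and the weights $w_p$ are very sensitive to $\theta$. We must therefore show that one iteration cannot change the weights too much. The calibration is what makes this possible.

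\begin{lemma}[Calibration]\label{l:calib}
For every $z^*\in\bZ$, we have $\delta\le408\,q\kappa\Delta(z^*)$.
\end{lemma}
\begin{proof}
The optimality condition for \eqref{e:calib} provides a supergradient $(b_i^2)_i$ such that
\[
h_i(\hat s_i)\le b_i\le h_i(\hat s_i-)
\qquad\text{and}\qquad
\sum_is_ib_i^2\le\sum_i\hat s_ib_i^2\quad\text{for all }s\in\cS.
\]
In particular, $\|b\|_\star=\|b\|_{\hat s}$. Since $\hat s_i\le P\bar s_i$ and $2^{q/2-1}\ge P+1$, the left limit $h_i(\hat s_i-)$ equals $\|D_i(\alpha_i,0)\|$ for some positive $\alpha_i\ge\sigma\hat s_i/2$. Put $k_i:=\|(Kz^*-K0)_i\|$. As $D_i(\alpha_i,z^*)=0$, \eqref{e:res} gives $\hat s_ib_i\le16\kappa\|z_i^*\|+\hat s_ik_i$. Multiplying by $b_i$, summing, and using Lemma~\ref{l:norms}, we obtain
\[
\|b\|_\star^2\le16\kappa\|b\|_\star\Delta(z^*)+\|b\|_\star\|k\|_\star\le17\kappa\|b\|_\star\Delta(z^*).
\]
The claim follows from $\delta\le24q\|b\|_\star$.
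\end{proof}

\begin{lemma}[Stability of the weights]\label{l:pot}
The function $\Phi:=\frac\mu2\nu^2$ is convex and smooth, $\nabla\Phi(\theta)=\mu W(\theta)\theta$, and $\sum_pw_p(\theta)\le2$. If $\|v\|_\star\le\frac3{8q}\nu(\theta)$, then
\begin{equation}\label{e:taylor}
\Phi(\theta-v)\le\Phi(\theta)-\scal{\nabla\Phi(\theta)}{v}+\frac\sigma2\|v\|_{W(\theta)+\bar s}^2.
\end{equation}
\end{lemma}
\begin{proof}
Convexity follows from Minkowski's inequality. Smoothness holds because $q$ is even and $\delta>0$, and differentiation gives the gradient. By H\"older's inequality, $\sum_pw_p\le P^{2/q}\le2$.

The second derivative of $\|\cdot\|_{s^p}^q$ at $\theta'$ in the direction $v$ is at most $q(q-1)\|\theta'\|_{s^p}^{q-2}\|v\|_{s^p}^2$. Since $\lambda\mapsto\lambda^{2/q}$ is increasing and concave, the chain rule yields
\begin{equation}\label{e:hess}
\scal{v}{\nabla^2\Phi(\theta')v}\le\mu(q-1)\|v\|_{W(\theta')}^2.
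\end{equation}
Now let $\theta'$ lie between $\theta$ and $\theta-v$. Write $\nu:=\nu(\theta)$ and $\varepsilon:=3/(4q)$, so that $\|v\|_\star\le\varepsilon\nu/2$. By Minkowski's inequality and $P^{1/q}\le2$, we have $\nu(\theta')\ge(1-\varepsilon)\nu$. Moreover,
$\|\theta'\|_{s^p}\le(1+\varepsilon)\max\{\|\theta\|_{s^p},\nu/2\}$. Therefore
\[
w_p(\theta')\le\Big(1+\frac{3/2}{q-3/4}\Big)^{q-2}\big(w_p(\theta)+2^{2-q}\big)
\le e^{3/2}\Big(w_p(\theta)+\frac1P\Big).
\]
Thus $W(\theta')\le6(W(\theta)+\bar s)$ entrywise. As $6q\mu=\sigma$, Taylor's formula and \eqref{e:hess} give \eqref{e:taylor}.
\end{proof}

\begin{lemma}[A descent inequality]\label{l:descent}
For all $t\ge0$ and $z\in\cH$,
\begin{equation}\label{e:descent}
\scal{v^t}{y^t-z}+\frac38\|d^t\|_{s_t}^2+\Phi(\theta^{t+1})-\scal{\theta^{t+1}}{z}\le\Phi(\theta^t)-\scal{\theta^t}{z}.
\end{equation}
\end{lemma}
\begin{proof}
Set $\nu:=\nu(\theta^t)$. By Lemma~\ref{l:pot}, $s_t$ is a nonnegative combination of the $s^p$ with total weight at most $4\sigma=1/(2\kappa)$. Since $d^t-v^t=Kz^t-Ky^t$ and $z^t-y^t=s_td^t$, Lemma~\ref{l:norms}\ref{l:norms2}--\ref{l:norms3} gives
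\begin{equation}\label{e:half}
\|d^t-v^t\|_{s_t}\le\tfrac12\|d^t\|_{s_t}
\qquad\text{and}\qquad
\|d^t-v^t\|_\star\le\tfrac12\|d^t\|_\star.
\end{equation}
Next, $d_i^t=D_i(s_{t,i},z^t)$. We have $s_{t,i}\ge\sigma(\bar s_i+\hat s_i)$ and $\|z_i^t\|/s_{t,i}\le\|\theta_i^t\|/(6q)$. Hence, by Lemma~\ref{l:res},
\[
\|d_i^t\|\le h_i(\hat s_i)+\frac{\|\theta_i^t\|}{6q}+\|(Kz^t-K0)_i\|.
\]
Lemma~\ref{l:norms} also gives $\|Kz^t-K0\|_\star\le\kappa\Delta(z^t)\le2\kappa\mu\|\theta^t\|_\star\le\nu/(24q)$. Consequently,
\[
\|d^t\|_\star\le\frac\delta{24q}+\frac\nu{6q}+\frac\nu{24q}\le\frac\nu{4q},
\]
and \eqref{e:half} implies $\|v^t\|_\star\le3\nu/(8q)$. Lemma~\ref{l:pot} therefore applies and yields
\[
\Phi(\theta^{t+1})\le\Phi(\theta^t)-\scal{v^t}{z^t}+\tfrac12\|v^t\|_{s_t}^2.
\]
On the other hand, \eqref{e:half} shows that
\[
\scal{v^t}{z^t-y^t}=\tfrac12\big(\|v^t\|_{s_t}^2+\|d^t\|_{s_t}^2-\|d^t-v^t\|_{s_t}^2\big)
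\ge\tfrac12\|v^t\|_{s_t}^2+\tfrac38\|d^t\|_{s_t}^2.
\]
Combining the last two inequalities with $v^t=\theta^t-\theta^{t+1}$ proves \eqref{e:descent}.
\end{proof}

\subsection{Convergence at the best rate in hindsight}

\begin{theorem}[Convergence properties]\label{t:cvg}
Suppose $\cS$ is $\kappa$-compatible with $K$, and let $z^*\in\bZ$. For $T\ge1$, let $\bar y^T$ and $\bar v^T$ be the means of $y^t$ and $v^t$ over $0\le t<T$, and set
\[
\varepsilon_T:=\frac{504\,q\kappa\Delta(z^*)}{T}.
\]
Then the following hold:
\begin{enumerate}
\item\label{t:cvg1} $\|\bar v^T\|_\star\le\varepsilon_T$, and $\frac1T\sum_{t<T}\scal{v^t}{y^t-z}\le\varepsilon_T\Delta(z)$ for all $z\in\cH$.
\item\label{t:cvg2} $\scal{v}{\bar y^T-z}\le\varepsilon_T\Delta(z)$ for all $(z,v)\in\gra(\bA+K)$.
\item\label{t:cvg3} $v^t\to0$, the sequence $(y^t)$ is bounded, and all its weak cluster points belong to $\bZ$. If $\cH$ is finite-dimensional, then $(y^t)$ converges to a point of $\bZ$.
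\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:cvg1}: Write $\nu_T:=\nu(\theta^T)\ge\delta$. Summing \eqref{e:descent} and using Lemma~\ref{l:norms}\ref{l:norms1} gives
\begin{equation}\label{e:sum}
\sum_{t<T}\scal{v^t}{y^t-z}+\frac38\sum_{t<T}\|d^t\|_{s_t}^2+\frac\mu2(\nu_T^2-\delta^2)\le\scal{\theta^T}{z}\le\nu_T\Delta(z).
\end{equation}
For $z=z^*$, the first sum is nonnegative by monotonicity. Hence $\nu_T^2\le\delta^2+2\nu_T\Delta(z^*)/\mu$, and Lemma~\ref{l:calib} yields
\[
\nu_T\le\delta+96q\kappa\Delta(z^*)\le T\varepsilon_T.
\]
Both assertions now follow from \eqref{e:sum} and $\bar v^T=-\theta^T/T$.

\ref{t:cvg2}: Use \ref{t:cvg1} and $\scal{v}{y^t-z}\le\scal{v^t}{y^t-z}$.

\ref{t:cvg3}: The sequences $(\theta^t)$ and $(z^t)$ are bounded, and the entries of $s_t$ stay in a compact subset of $(0,+\infty)$. By \eqref{e:sum}, $d^t\to0$. Hence $z^t-y^t\to0$ and $v^t\to0$, and closedness of $\gra(\bA+K)$ gives the claim on weak cluster points.

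In finite dimensions, let $\tilde\theta$ be a cluster point of $(\theta^t)$. Then $\tilde z:=\nabla\Phi(\tilde\theta)\in\bZ$. The convex function $\Phi-\scal{\cdot}{\tilde z}$ is minimized at $\tilde\theta$ and is nonincreasing along $(\theta^t)$ by \eqref{e:descent}. Every cluster point $\theta'$ therefore minimizes it, that is, $\nabla\Phi(\theta')=\tilde z$. Thus $z^t\to\tilde z$ and $y^t\to\tilde z$.
\end{proof}

\begin{corollary}[Convex programs]\label{c:min}
In the setting \eqref{e:KT}, write $y^t=(x^t,u^t)$ and $v^t=(v_x^t,v_u^t)$, and put $\xi^t:=Lx^t+v_u^t$. Let $\bar x$, $\bar\xi$, and $V$ be the means of $x^t$, $\xi^t$, and $f(x^t)+g(\xi^t)$ over $0\le t<T$. Then each of
\[
|V-V^*|,\qquad |f(\bar x)+g(\bar\xi)-V^*|,\qquad \sum_{k=1}^r\|u_k^*\|\,\|(\bar\xi-L\bar x)_k\|
\]
is at most $504\,q\kappa\Delta(z^*)^2/T$.
\end{corollary}
\begin{proof}
We have $v_x^t-L^*u^t\in\partial f(x^t)$ and $u^t\in\partial g(\xi^t)$. Hence
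\[
f(x^t)+g(\xi^t)-V^*\le\scal{v_x^t-L^*u^t}{x^t-x^*}+\scal{u^t}{\xi^t-Lx^*}=\scal{v^t}{y^t-(x^*,0)}.
\]
Since $\Delta(x^*,0)\le\Delta(z^*)$, Theorem~\ref{t:cvg}\ref{t:cvg1} gives $V-V^*\le\varepsilon_T\Delta(z^*)$. By Lemma~\ref{l:norms}\ref{l:norms1}, the third quantity is at most $\|\bar v^T\|_\star\Delta(z^*)\le\varepsilon_T\Delta(z^*)$. Finally, convexity and \eqref{e:below} give $V\ge f(\bar x)+g(\bar\xi)\ge V^*-\varepsilon_T\Delta(z^*)$.
\end{proof}

\section{Lower bounds and the price of adaptivity}\label{s:lower}

Fix a unit vector $e\in\ell^2$. We first consider deterministic procedures that examine a pair $(Q_0,Q_1)$ of orthogonal projectors on $\ell^2$. A \emph{query} consists of an index $j\in\{0,1\}$ and finitely many points. It is answered by their images under $Q_j$.

\begin{lemma}[Two indistinguishable pairs]\label{l:chain}
Suppose such a procedure makes at most $M-1$ queries. Then there are two pairs $(Q_0,Q_1)$ and $(Q_0',Q_1')$ of finite-rank orthogonal projectors, with $Q_0e=Q_0'e=0$, for which it receives the same answers. Moreover, there are vectors $\phi,\psi$ such that
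\[
Q_0\phi=Q_1\phi=0,\qquad\scal e\phi=1,\qquad e-\psi\in\ran Q_0',\qquad\psi\in\ran Q_1',
\]
and $\phi$, $\psi$, and $e-\psi$ have norm at most $\sqrt M$.
\end{lemma}
\begin{proof}
We maintain an orthonormal list $e_0=e,e_1,\dots,e_l$, initially with $l=0$. Put $b_k:=e_{k-1}-e_k$, and let $Q_j$ project onto $\lspan\{b_k:1\le k\le l,\ k\equiv j\pmod 2\}$. When a query has index $j\not\equiv l\pmod2$, we first extend the list by a unit vector orthogonal to the list and to all points queried so far, including the current ones. Every query is then answered with the current $Q_j$.

At the end, $l\le M-1$. Let $(Q_0,Q_1)$ be the final pair. Define $(Q_0',Q_1')$ in the same way with the additional vector $b_{l+1}:=e_l$. Vectors $b_k$ whose indices have equal parity are mutually orthogonal, and those with even index are orthogonal to $e$.

Consider a query answered when the last index in the list was $l'$. Its index $j$ has the parity of $l'$. Any $b_k$ of that parity introduced later has $k\ge l'+2$, so it lies in the span of $e_{l'+1},\dots,e_l$. It is therefore orthogonal to the queried points. Thus both final pairs reproduce the answer.

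Take $\phi:=\sum_{k=0}^le_k$ and $\psi:=\sum_{k=0}^l(-1)^ke_k$. Then $\phi$ is orthogonal to $b_1,\dots,b_l$, while $\psi$ and $e-\psi$ are the sums of the vectors $b_k$, $1\le k\le l+1$, with odd and with even index, respectively.
\end{proof}

\begin{lemma}[A distant primal or a distant dual solution]\label{l:two}
Let $R\in[0,+\infty)^n$ and $U\in[0,+\infty)^r$. For every method with budget $N$, there are two linear programs of the form \eqref{e:min} on which it returns the same number, and for which the following hold:
\begin{enumerate}
\item The first has a primal-dual solution $(x^*,0)$ with $\|x_j^*\|\le R_j$ for all $j$.
\item The second has a primal-dual solution $(0,u^*)$ with $\|u_k^*\|\le U_k$ for all $k$.
\item Their optimal values differ by at least $U^\top aR/(10N)$.
\end{enumerate}
This remains true if the method has complete knowledge of $f$ and $g$.
\end{lemma}
\begin{proof}
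Set $M:=4N+1$, $\rho_j:=R_j/\sqrt M$, and $c_j:=(a^\top U)_j/(2\sqrt M)$. On $\ell^2$ and $\ell^2\times\ell^2$, respectively, define
\[
f_j:=c_j\scal e\cdot+\iota_{\{x:\scal ex\ge-\rho_j\}}
\qquad\text{and}\qquad g_k:=\iota_{\{0\}}.
\]
With a pair of projectors we associate $L_{kj}x:=a_{kj}(Q_0x,Q_1x)/\sqrt2$, so that $\|L_{kj}\|\le a_{kj}$. A product with $L$ or $L^*$ can be computed from two queries. The method thus makes at most $4N$ queries, and Lemma~\ref{l:chain} provides two problems on which it behaves identically.

In the first problem, $x_j^*:=-\rho_j\phi$ minimizes $f_j$, has norm at most $R_j$, and satisfies $Lx^*=0$. Hence $(x^*,0)$ is a solution, and the optimal value is $-\sum_jc_j\rho_j=-U^\top aR/(2M)$.

In the second problem, let $u_k^*:=-U_k(e-\psi,\psi)/\sqrt{2M}$. Then $\|u_k^*\|\le U_k$ and $-(L^*u^*)_j=c_je\in\partial f_j(0)$. Hence $(0,u^*)$ is a solution, and the optimal value is $0$. It remains to note that $2M\le10N$.
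\end{proof}

We can now prove the main result.

\begin{theorem}[The price of adaptivity]\label{t:price}
Let $a\ne0$ be a nonnegative matrix, let $\cS$ be a family of $P$ stepsize vectors with positive mean, and let $q=2\lceil\log_2(P+1)\rceil+2$. Then, for every $N\ge q$,
\[
\frac1{20}\,\kappa_a(\cS)\ \le\ \Pi_N(a,\cS)\ \le\ 1512\,q\,\kappa_a(\cS).
\]
The lower bound holds for all $N\ge1$. The upper bound remains valid if the minimum in Definition~\ref{d:price} is taken over $\conv\cS$.
\end{theorem}
\begin{proof}
Let $s=(\tau,\eta)$ and $s'=(\tau',\eta')$ attain the maximum in \eqref{e:kappa}. The matrix there is nonnegative, so it has nonnegative unit right and left singular vectors $\alpha$ and $\beta$ for its largest singular value. Put $R_j:=\alpha_j\sqrt{\tau_j'}$ and $U_k:=\beta_k\sqrt{\eta_k}$. Then $U^\top aR=\kappa_a(\cS)$. The solutions in Lemma~\ref{l:two} satisfy $\|(x^*,0)\|_{1/s'}\le1$ and $\|(0,u^*)\|_{1/s}\le1$. On one of the two problems, the error is at least $\kappa_a(\cS)/(20N)$. This proves the lower bound.

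For the upper bound, run Algorithm~\ref{algo} with $\kappa=\kappa_a(\cS)$ for $T=\lfloor N/2\rfloor\ge N/3$ iterations. By Moreau's decomposition, each resolvent of $\partial g_k^*$ comes from one proximal evaluation of $g_k$, whose output at iteration $t$ is $\xi_k^t$. Since $K0=0$, we use $2T\le N$ products with each of $L$ and $L^*$, and $T+q/2\le N$ proximal evaluations per function. Now apply Corollary~\ref{c:min}. If $\delta=0$, then the origin is a solution and the calibration has already revealed $V^*=f(0)+g(0)$.
\end{proof}

The difficulty is not caused by the forward evaluation of $L$. Consider
\begin{equation}\label{e:DR}
V^*:=\min_{x\in\ell^2}\ g_0(x)+g_1(x),
\end{equation}
the setting of the Douglas--Rachford algorithm \cite{LM79}. A primal-dual solution is a pair with $u^*\in\partial g_0(x^*)$ and $-u^*\in\partial g_1(x^*)$. A proximal evaluation $y=\prox_{\gamma g_j}(z)$ produces the point $(y,(z-y)/\gamma)$ of $\gra\partial g_j$.

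\begin{theorem}[Two proximity operators]\label{t:DR}
Consider a deterministic method for \eqref{e:DR} that makes at most $N$ proximal evaluations of each function, with arbitrary stepsizes. Then the following hold:
\begin{enumerate}
\item\label{t:DR1} For all $R,U>0$, there are two problems on which the method behaves identically, one with a solution $(x^*,0)$, $\|x^*\|\le R$, and one with a solution $(0,u^*)$, $\|u^*\|\le U$. Their optimal values differ by $RU/(2N+1)$. Moreover, any points $(y_j,b_j)\in\gra\partial g_j$, $j\in\{0,1\}$, produced by its evaluations satisfy
\[
\|y_0-y_1\|\ge\frac R{2N+1}\qquad\text{or}\qquad\|b_0+b_1\|\ge\frac U{2N+1}.
\]
\item\label{t:DR2} If the method guarantees $|V-V^*|\le\alpha\|x^*\|^2+\beta\|u^*\|^2$ with $\alpha,\beta\ge0$, then $\sqrt{\alpha\beta}\ge1/(4N+2)$. Conversely, every such guarantee with $\sqrt{\alpha\beta}\ge1/(2N)$ is achieved by Peaceman--Rachford splitting with a constant stepsize.
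\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:DR1}: Set $M:=2N+1$, $\rho:=R/\sqrt M$, $c:=U/\sqrt M$, and
\[
g_0:=c\scal e\cdot+\iota_{\{x:\scal ex\ge-\rho\}}+\iota_{\ker Q_0},\qquad g_1:=\iota_{\ker Q_1}.
\]
Since $Q_0e=0$, each proximal evaluation can be computed from one query, so Lemma~\ref{l:chain} applies. The first problem has the solution $(-\rho\phi,0)$ and value $-c\rho$. The second has the solution $(0,c\psi)$ and value $0$.

The points $(y_j,b_j)$ lie in the graphs for both problems. If $\scal e{y_0}=-\rho$, then the second problem gives $\scal\psi{y_0-y_1}=-\rho$, and hence $\|y_0-y_1\|\ge R/M$. Otherwise, the first problem gives $b_0\in ce+\ran Q_0$ and $b_1\in\ran Q_1$. Then $\scal\phi{b_0+b_1}=c$, and hence $\|b_0+b_1\|\ge U/M$.

\ref{t:DR2}: By \ref{t:DR1}, $\alpha R^2+\beta U^2\ge RU/(2N+1)$ for all $R,U>0$, which is the first claim. For the converse, fix $\gamma>0$, let $z^0=0$, and iterate
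\[
y_0^t=\prox_{\gamma g_0}(z^t),\qquad y_1^t=\prox_{\gamma g_1}(2y_0^t-z^t),\qquad z^{t+1}=z^t+2(y_1^t-y_0^t).
\]
The associated subgradients satisfy
\[
b_0^t+b_1^t=\frac{z^t-z^{t+1}}{2\gamma},\qquad
\scal{y_0^t}{b_0^t}+\scal{y_1^t}{b_1^t}=\frac{\|z^t\|^2-\|z^{t+1}\|^2}{4\gamma}.
\]
Let $G$ be the mean of $g_0(y_0^t)+g_1(y_1^t)$ over $0\le t<N$, and let $\zeta:=\|z^N\|$. Averaging the subgradient inequalities at $x^*$ and at $y_j^t$, respectively, gives
\[
-\frac{\|u^*\|\zeta}{2N}\le G-V^*\le\frac{\|x^*\|\zeta}{2\gamma N}-\frac{\zeta^2}{4\gamma N}.
\]
Return $V:=G+\zeta^2/(8\gamma N)$. Completing the squares yields
\[
-\frac{\gamma\|u^*\|^2}{2N}\le V-V^*\le\frac{\|x^*\|^2}{2\gamma N},
\]
and it suffices to take $\gamma=1/(2N\alpha)$.
\end{proof}

\section{Realizations}\label{s:real}

\begin{example}[The primal-dual ratio cannot be learned]\label{ex:ratio}
Let $n=r=1$, $a=1$, and $\cS=\{(\Gamma,1/\Gamma),(1/\Gamma,\Gamma)\}$ with $\Gamma\ge1$. Both members satisfy \eqref{e:adm}, but $\kappa_a(\cS)=\Gamma$. By Theorem~\ref{t:price}, every deterministic method loses a factor of at least $\Gamma/20$. The fixed choice $\tau=\eta=1$ increases \eqref{e:bench} by at most $\Gamma$, so it is already optimal up to a constant.

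Allowing logarithmic factors or lower-order terms does not change this. Suppose an algorithm has worst-case error at most $\varphi(R,U)/N+o(1/N)$ on the problems with $\|x^*\|\le R$ and $\|u^*\|\le U$. Then Lemma~\ref{l:two} gives
\[
\varphi(1,\varepsilon)+\varphi(\varepsilon,1)\ge\tfrac1{10}\qquad\text{for all }\varepsilon>0.
\]
This excludes $\varphi(R,U)=cRU(1+|\log R|+|\log U|)^k$ for all $c$ and $k$.
\end{example}

\begin{example}[The other stepsizes can be learned]\label{ex:comp}
Consider \eqref{e:comp}, where $C$ is monotone and $\ell$-Lipschitz continuous. Relabel the pairs $(\Id,A_i)$ and $(L_k,B_k)$ as $(L_k,B_k)_{1\le k\le P}$, with $P=n+r$, and take positive numbers $a_k\ge\|L_k\|$. The primal-dual solutions solve \eqref{e:incl} with
\[
\bA(x,u)=\{0\}\times\prod_kB_k^{-1}u_k,\qquad K(x,u)=\Big(Cx+\sum_kL_k^*u_k,\,(-L_kx)_k\Big).
\]
Fix $\gamma>0$. Let $s^k$ have primal stepsize $\gamma$, $k$th dual stepsize $1/(\gamma a_k^2)$, and all other entries zero. Then $\conv\cS$ consists of all choices $(\gamma,\eta)$ with $\gamma\sum_k\eta_ka_k^2=1$. The skew part of $K$ contributes at most $1$ to the constant in Definition~\ref{d:comp}, and $C$ contributes at most $\gamma\ell$. By the Cauchy--Schwarz inequality,
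\[
\Delta(x,u)^2=\frac{\|x\|^2}\gamma+\gamma\Big(\sum_ka_k\|u_k\|\Big)^2.
\]
For $\gamma\ell\le1$, Theorem~\ref{t:cvg}\ref{t:cvg2} thus bounds the gap over $\{z:\Delta(z)\le\Delta(z^*)\}$ by
\begin{equation}\label{e:l1}
O\bigg(\frac{\log(P+1)}T\bigg[\frac{\|x^*\|^2}\gamma+\gamma\Big(\sum_ka_k\|u_k^*\|\Big)^2\bigg]\bigg).
\end{equation}
In contrast, any fixed choice in $\conv\cS$ has $\eta_ka_k^2\le2/(\gamma P)$ for at least half of the indices. If $u^*$ is supported on two of them, then the dual term in \eqref{e:bench} is at least $P/4$ times the dual term in brackets in \eqref{e:l1}.
\end{example}

Together, these examples describe all homogeneous error bounds for problems with one primal variable.

\begin{corollary}[One parameter is necessary and sufficient]\label{c:complete}
Consider \eqref{e:min} with $n=1$ and $a_k>0$ for all $k$. Suppose a method with budget $N$ has error at most $E(R,U)$ whenever some solution satisfies $\|x^*\|\le R$ and $\|u_k^*\|\le U_k$ for all $k$. Assume $E$ is finite, nondecreasing, and positively homogeneous of degree two. Then there exists $\gamma>0$ such that, for all $R$ and $U$,
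\[
E(R,U)\ge\frac1{40N}\bigg[\frac{R^2}\gamma+\gamma\Big(\sum_ka_kU_k\Big)^2\bigg].
\]
If $N\ge2\lceil\log_2(r+1)\rceil+2$, then Algorithm~\ref{algo}, with this $\gamma$ and the $r$ stepsize vectors of Example~\ref{ex:comp}, has error $O(\log(r+1))\,E(R,U)$ within the same budget, simultaneously for all $R$ and $U$.
\end{corollary}
\begin{proof}
Let $\alpha:=E(1,0)$. By Lemma~\ref{l:two}, $\alpha R^2+E(0,U)\ge R\,a^\top U/(10N)$ for all $R\ge0$. This forces $\alpha>0$. Put $\gamma:=1/(20N\alpha)$. Then $E(R,0)=R^2/(20N\gamma)$, and maximizing over $R$ gives $E(0,U)\ge\gamma(a^\top U)^2/(20N)$. Since $E(R,U)$ dominates both, the first claim follows. The second follows from Theorem~\ref{t:price}, because $\kappa_a(\cS)=1$.
\end{proof}

\begin{example}[Several primal variables]
In \eqref{e:min}, let $\cS$ consist of the $n$ vectors with a single nonzero primal stepsize $\gamma$ and the $r$ vectors with a single nonzero dual stepsize $1/\gamma$. Then $\kappa_a(\cS)=\max_{k,j}a_{kj}$, and Corollary~\ref{c:min} gives the error bound
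\[
O\bigg(\frac{\log(n+r)}T\,\max_{k,j}a_{kj}\,\Big(\gamma^{-1/2}\sum_j\|x_j^*\|+\gamma^{1/2}\sum_k\|u_k^*\|\Big)^2\bigg).
\]
Here the relative sizes of the primal stepsizes and of the dual stepsizes are learned at the same time.
\end{example}

\begin{remark}[Scope]
We do not know whether the logarithm in Theorem~\ref{t:price} is necessary, and its numerical constants have not been optimized. The lower bounds concern deterministic methods and worst-case problems whose dimension grows with $N$. They do not rule out gains from adapting the ratio on particular instances or under error bound conditions. Finally, the weights in Algorithm~\ref{algo} use the norms of all blocks of $\theta^t$, so a distributed implementation has to aggregate these scalars in each iteration.
\end{remark}

\end{document}
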